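\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Ke}{\mathcal{K}}
\newcommand{\pv}{\operatorname{p.v.}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hep}{\hat{\varepsilon}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}
\title[Coifman wavelets of every even length]
{Coifman wavelets of odd order, and the existence of real coiflet systems of every even length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Orthogonal Coifman wavelet systems fall into three classes according to the length of the filter modulo six, and two of the classes have odd order.
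We show that real systems exist in all three classes, for every even length at least six, with as many vanishing moments as a count of parameters predicts.
\end{abstract}
\keywords{coiflet, orthonormal wavelet, vanishing moments, Cauchy integral, mapping degree}
\subjclass[2020]{Primary 42C40; Secondary 30E25, 47H11}
\maketitle

\section{Introduction}
Let $m(z)=\sum_nm_nz^n$ be a Laurent polynomial with $m(1)=1$.
We call it a filter, and its length is the number of exponents in the range of summation.
It is called orthogonal if
\begin{equation}\label{eq:orth}
|m(z)|^2+|m(-z)|^2=1\qquad(|z|=1).
\end{equation}
Under a mild condition on its zeros, an orthogonal filter defines a compactly supported orthonormal wavelet $\psi$, with scaling function $\varphi$ given by $\hat\varphi(\xi)=\prod_{j\ge1}m(e^{-i\xi/2^j})$.
For integers $0\le K<M$ we say that $m$ has type $(M,K)$ if
\begin{equation}\label{eq:type}
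m(z)=O\bigl((z+1)^M\bigr),\qquad m(z)=1+O\bigl((z-1)^{2K+1}\bigr).
\end{equation}
The first condition kills the moments of $\psi$ of degrees $0,\dots,M-1$, and the second kills those of $\varphi$ of degrees $1,\dots,2K$.
The number $M$ is the order.

In 1988 Daubechies constructed real orthogonal filters of type $(M,0)$ and length $2M$ \cite{D88}.
They are spectral factors of $P_M(\cos\xi)$, where $P_M$ is the polynomial of degree $2M-1$ that satisfies $P_M(x)+P_M(-x)=1$ and has a zero of order $M$ at $-1$.
In 1989 Coifman asked for vanishing moments of $\varphi$ as well, so that samples of a smooth function can replace its expansion coefficients; see \cite{BCR,D93}.
This is a condition on the phase of $m$, which spectral factorization does not control.

The real solutions of \eqref{eq:orth} of length $2n$ depend on $n$ angles, and \eqref{eq:type} imposes $M+K$ conditions on them.
So the expected length is $2(M+K)$.
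A Coifman wavelet system, or coiflet system, is a solution of this length in which the two numbers of moments are balanced, that is, $|M-2K|\le1$.
Daubechies treated $M=2K$ and solved the equations numerically for $K\le5$ \cite{D93}, \cite[\S~8.2]{D92}.
Tian and Wells added the case $M=2K+1$ \cite{TW}.
Burrus and Odegard added $M=2K-1$ and arranged the systems into three classes \cite{BO}.
Every even length at least six belongs to exactly one such pair $(M,K)$.
\begin{prob}\label{prob}
Does a real orthogonal filter of type $(M,K)$ and length $2(M+K)$ exist whenever $1\le K<M$ and $|M-2K|\le1$?
\end{prob}
The equations were simplified by Monz\'on, Beylkin and Hereman \cite{MBH} and by \v{C}ern\'a, Fin\v{e}k and Najzar \cite{CFN}, who computed further solutions, some of them in closed form.
These computations cover finitely many lengths.
The closest published result for arbitrarily high order that we know is the following theorem of Han, which uses longer filters with complex coefficients.
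\begin{thm}[\cite{Han}]
For every odd $M$ there is a symmetric complex orthogonal filter of length $4M-2$ which has a zero of order $M$ at $-1$ and satisfies $m(e^{-i\xi})=e^{-i\xi/2}+O(\xi^M)$.
\end{thm}
Han states as an open problem whether real filters with arbitrarily many moments of this kind exist.
In this paper we answer Problem~\ref{prob} affirmatively.
\begin{thm}\label{thm:main}
Let $1\le K<M$ and $|M-2K|\le1$.
Then there is a real orthogonal filter
\begin{equation*}
m(z)=\sum_{n=-2K}^{2M-1}m_nz^n
\end{equation*}
of type $(M,K)$.
It can be chosen so that for $z=e^{i\xi}$ with $|\xi|\le\pi/2$ we have
\begin{equation}\label{eq:main}
|m(z)-1|^2+|m(-z)|^2\le2P_M(-\cos\xi)\le\sin^{2M}\xi.
\end{equation}
\end{thm}
In particular every odd order $M\ge3$ is attained with length $3M-1$, and two more moments of $\varphi$ are gained with length $3M+1$.
The even orders lie between these two classes and are covered by the same argument.
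\begin{cor}\label{cor}
The filters in Theorem~\ref{thm:main} define orthonormal wavelet bases of $L^2(\R)$.
The Sobolev exponent of $\varphi$ is at least that of the Daubechies scaling function of order $M$ minus $1/2$.
As $M\to\infty$, $\varphi$ converges in $L^2(\R)$ to $\sin(\pi x)/(\pi x)$.
\end{cor}
\begin{rem}
We do not prove that the filters are unique, nor that the overdetermined systems for shorter lengths have no solutions.
\end{rem}
Here is the plan of the proof.
In Section~\ref{sec:integral} we solve the linear conditions by Poisson integrals, which leaves $K$ quadratic equations in $K$ unknowns.
In Section~\ref{sec:deform} we move one interpolation node to infinity and prove Theorem~\ref{thm:main} by the mapping degree.
This needs two a priori inequalities, which come from contour integrals.
Corollary~\ref{cor} is deduced in Section~\ref{sec:wavelet}, and the inequalities are proved in Sections~\ref{sec:boundary} to \ref{sec:Z}.

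\section{Integral formula for the filter}\label{sec:integral}
In this section we write down a family of Laurent polynomials that satisfy \eqref{eq:type}.
It extends the ansatz of \cite{D93}.

Put $\delta:=M-2K$, $\delta_\pm:=\max(\pm\delta,0)$ and $d:=K-\delta_-\ge1$.
We use the variables $x:=(z+z^{-1})/2$ and $s:=x^2$, and we write $f^*(z):=f(1/z)$.
Let $0\le\theta\le1$; when $d=1$ we only allow $\theta=1$.
Put
\begin{gather*}
\omega(s):=(1-s)^{d-1}(1-\theta s),\qquad
\ep:=(1-s)^{\delta_-}\omega,\qquad
\hep:=(1-s)^{\delta_+}\omega=(1-s)^\delta\ep,\\
e(t):=1/\ep(-t),\qquad\hat e(t):=1/\hep(-t)\qquad(t\ge0).
\end{gather*}
The theorem concerns $\theta=1$, where $\ep=(1-s)^K$ and $\ep\hep=(1-s)^M$.

The unknowns are a real polynomial $p(s)$ of degree at most $d-1$ and a real number $c$, where we require $c=0$ unless $\delta=-1$.
So $(p,c)$ ranges over $\R^K$.

For a bounded continuous function $f$ on $[0,\infty)$ and $\Re x>0$, let
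\begin{equation*}
\Po[f](x):=\frac{x}{\pi}\int_0^\infty\frac{f(t)}{s+t}\frac{dt}{\sqrt t}.
\end{equation*}
This is a Poisson integral, so $\Po[1]=1$ and $\Po[f](+0)=f(0)$.
Define
\begin{gather*}
r:=\Po[e],\qquad N:=\Po\bigl[p(-t)/\omega(-t)\bigr],\\
D:=1-\ep r,\qquad v_0:=r-\hep\,\Po[e\hat e],\qquad p^\flat:=p-\omega N.
\end{gather*}
Each of $D$, $v_0$ and $p^\flat$ has the form
\begin{equation}\label{eq:odd}
\frac{x}{\pi}\int_0^\infty
\frac{A(s)-A(-t)Q(s)/Q(-t)}{s+t}\,f(t)\frac{dt}{\sqrt t},
\end{equation}
with $(A,Q,f)$ equal to $(1,\ep,1)$, $(1,\hep,e)$ and $(p,\omega,1)$ respectively.
The fraction is a polynomial in $s$, so \eqref{eq:odd} is an odd polynomial in $x$ of degree less than $2\deg Q$.
Its coefficients are continuous in $(\theta,p)$, by dominated convergence at each $s>0$.
Likewise $N$ is jointly continuous in $(\theta,p)$ and $x\in[0,1]$.

Now put
\begin{equation*}
u:=(1-s)^{\delta_+}p,\qquad v:=v_0-(1-s)^{\delta_+}p^\flat,
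\end{equation*}
regarded as an even and an odd polynomial in $x$.
Let $h_1$ be the real polynomial in $z$ with $h_1+h_1^*=2(u+v)$, and define
\begin{equation}\label{eq:m}
h(z):=h_1(z)+2c\,\frac{1-z}{1+z},\qquad
m(z):=\frac{1+D+\ep h(z)}{2}.
\end{equation}
Since $\deg h_1\le2(K+\delta)-1$, and $K\ge2$ when $c\ne0$, $m$ is a real Laurent polynomial with exponents between $-2K$ and $2M-1$.
We have
\begin{equation}\label{eq:kl}
m(z)=1+\ep k,\quad m(-z)=\ep l,\quad\text{where}\quad
k:=\frac{h(z)-r}{2},\quad l:=\frac{h(-z)+r}{2}.
\end{equation}
From the definitions we also have
\begin{equation}\label{eq:real}
k+k^*=2\hep\Phi,\quad l+l^*=2\lambda,\quad\text{where}\quad
\Phi:=\frac{N-\Po[e\hat e]}{2},\quad\lambda:=u-\hep\Phi.
\end{equation}
The functions $r$, $\Phi$ and $\lambda$ are rational in $x$ and have no poles in $\Re x\ge0$.
Since $\hep(1)=0$, we have $k(1)=0$.
At $z=1$ the function $l$ vanishes if $\delta=1$, is regular if $\delta=0$, and has at most a simple pole if $\delta=-1$.
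Therefore $m$ satisfies \eqref{eq:type} when $\theta=1$.

It remains to achieve \eqref{eq:orth}.
Put $E:=m(z)m(1/z)+m(-z)m(-1/z)-1$, which is a polynomial in $s$.
From \eqref{eq:kl} and \eqref{eq:real} we have
\begin{equation}\label{eq:F}
F:=\frac{E}{\ep\hep}=2\Phi+(1-s)^{-\delta}(kk^*+ll^*).
\end{equation}
\begin{lem}\label{lem:F}
The function $F$ is a polynomial in $s$ of degree at most $K-1$, and it depends continuously on $(\theta,p,c)$.

Suppose that $\theta=0$, and let $\kappa$ be the coefficient of $s^{d-1}$ in $p$.
Then the coefficient of $s^{K-1}$ in $F$ is a fixed non-zero multiple of $h(0)\kappa$.
If moreover $\kappa=0$, all the functions above agree with those for $K-1$, the same $\delta$, and $\theta=1$.
\end{lem}
\begin{proof}
The right hand side of \eqref{eq:F} is regular for $x>0$, so $F$ is a polynomial.
Its coefficients are continuous because $\ep\hep=1$ at $s=0$.
If $\theta>0$, then $\deg E\le3K-1+\delta$ and $\deg(\ep\hep)=2K+\delta$.

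Let $\theta=0$.
Then $\deg v<2(K+\delta-1)$, so $h_1$ has degree at most $2(K+\delta-1)$, and its coefficient in this degree is a non-zero multiple of $\kappa$.
Also $\deg D<2K-2$.
So the exponents of $m$ lie between the even numbers $2-2K$ and $4K-4+2\delta$, and the extreme coefficients are non-zero multiples of $h(0)$ and of $\kappa$.
Hence $\deg E\le3K-3+\delta$, with top coefficient a non-zero multiple of $h(0)\kappa$.
Since now $\deg(\ep\hep)=2K-2+\delta$, the claims about $F$ follow.
The last assertion holds because $\omega$, $\ep$ and $\hep$ are then those for $K-1$.
\end{proof}

\section{Deforming the equations}\label{sec:deform}
In this section we prove Theorem~\ref{thm:main}.
We say that $(\theta,p,c)$ is \emph{positive} if
\begin{equation}\label{eq:positive}
p^\flat/x>0\ \text{ and }\ N>0\quad\text{for $0\le x\le1$},\qquad
\text{and}\quad c>0\quad\text{if $\delta=-1$}.
\end{equation}
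This is an open condition.
We say \emph{semipositive} if the weak inequalities hold, which is a closed condition.
A \emph{solution} is a triple with $F=0$.

Suppose that $d\ge2$ and $\theta>0$.
Put $\theta_1=\dots=\theta_{d-1}:=1$, $\theta_d:=\theta$, and $\omega_n:=\prod_{j\le n}(1-\theta_js)$.
Let $I$ denote Hermite interpolation in $s$ at the zeros of $\omega$, and write
\begin{equation}\label{eq:gamma}
I[s^{-1/4}p]=\sum_{n=1}^{d}\gamma_n\theta_n\omega_{n-1}.
\end{equation}
\begin{prop}\label{prop:gamma}
For a semipositive solution with $d\ge2$ and $\theta>0$, all $\gamma_n$ are positive.
\end{prop}
We prove this in Section~\ref{sec:gamma}.
\begin{prop}\label{prop:c}
For a semipositive solution with $\delta=-1$, $d\ge2$ and $\theta>0$, we have $c>0$.
\end{prop}
We prove this in Section~\ref{sec:c}.
\begin{lem}\label{lem:cone}
If all $\gamma_n$ are positive, then $p^\flat/x>0$ and $N>0$ for $0\le x\le1$.
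\end{lem}
\begin{proof}
Let $I_n$ be interpolation at the zeros of $Q_n:=\omega/\omega_{n-1}$.
Since $p=I[p]$ and $p^\flat/x=I[s^{-1/2}p]$, we have
\begin{equation*}
p=\sum_n\gamma_n\theta_n\omega_{n-1}I_n[s^{1/4}],\qquad
\frac{p^\flat}{x}=\sum_n\gamma_n\theta_n\omega_{n-1}I_n[s^{-1/4}].
\end{equation*}
We use $I_n[1/(s+t)]=\bigl(1-Q_n(s)/Q_n(-t)\bigr)/(s+t)$ together with
\begin{equation*}
s^{-1/4}=\frac{1}{\pi\sqrt2}\int_0^\infty\frac{t^{-1/4}}{s+t}\,dt,\qquad
s^{1/4}=\frac{1}{\pi\sqrt2}\int_0^\infty t^{-3/4}\Bigl(1-\frac{t}{s+t}\Bigr)dt.
\end{equation*}
These formulas show that $I_n[s^{-1/4}]>0$ on $[0,1]$.
Since $\omega_0=1$, we get $p^\flat/x>0$.
They also give
\begin{equation*}
N=\frac{p-p^\flat}{\omega}
=\sum_n\frac{\gamma_n\theta_n}{\pi\sqrt2}\int_0^\infty\frac{t^{1/4}+xt^{-1/4}}{Q_n(-t)(s+t)}\,dt,
\end{equation*}
which has a positive lower bound for $0<x\le1$.
\end{proof}
We use the Brouwer degree of a continuous map from an open subset of $\R^K$ to $\R^K$ whose zero set is compact; see for example \cite{De}.
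\begin{prop}\label{prop:degree}
For every $d\ge1$, every semipositive solution is positive.
For $\theta=1$ the degree of $(p,c)\mapsto F$ on the positive set is $\pm1$.
\end{prop}
\begin{proof}
We fix $\delta$ and use induction on $d$.

Let $d=1$.
Then $p$ is a constant, $p^\flat=px$ and $N=p/(1+x)$, so the first two conditions in \eqref{eq:positive} say that $p>0$.
Evaluating $E$ at $z=i$, we have $2F(0)=|1+h(i)|^2-2$.
If $\delta=0$ or $\delta=1$, then $K=1$, $r=1/(1+x)$, and $v_0=x/2$ or $v_0=x/2+3x(1-s)/8$ respectively.
This gives
\begin{equation*}
2F=(1+p)^2+\Bigl(\frac12-p\Bigr)^2-2
\qquad\text{or}\qquad
2F=(1+p)^2+\Bigl(\frac{11}{16}-\frac p2\Bigr)^2-2.
\end{equation*}
Both are negative at $p=0$ and positive for large $p$, as required.

If $\delta=-1$, then $K=2$, $r=(2+x)/\bigl(2(1+x)^2\bigr)$ and $v_0=3x/8$.
The linear polynomial $F$ is determined by
\begin{equation*}
2F(0)=(1+p)^2+\Bigl(\frac38-p-2c\Bigr)^2-2,\qquad
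2F(1)=8c^2+p-\frac58,
\end{equation*}
where the second formula comes from \eqref{eq:F}.
In the quadrant $p,c\ge0$ the equation $F(1)=0$ defines a regular arc from $(p,c)=(5/8,0)$ to $(0,\sqrt5/8)$.
The value $F(0)$ is positive at the first end and negative at the second.
This proves both assertions.

Now let $d\ge2$.
A semipositive solution with $\theta>0$ is positive by Propositions~\ref{prop:gamma} and \ref{prop:c} and Lemma~\ref{lem:cone}.
Consider one with $\theta=0$.
We have $p=p^\flat+\omega N\ge0$ on $[0,1]$, and $h(0)$ is $2c$ plus the mean of $u$ over the unit circle.
So either $h(0)>0$ or $p=0$.
In both cases $\kappa=0$ by Lemma~\ref{lem:F}.
Hence it is a semipositive solution for $d-1$, and it is positive by induction.

For a solution we have $|m|\le1$ on the unit circle.
By \eqref{eq:m} this bounds $h$ on the arcs $|x|\le1/2$, and so it bounds $(p,c)$ uniformly in $\theta$.
Thus the positive solutions form a compact subset of the open set \eqref{eq:positive} in $[0,1]\times\R^K$.
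So the degree is the same for $\theta=1$ and $\theta=0$.

For $\theta=0$ we have $h(0)>0$ on the positive set.
So we can deform the last coordinate of $F$ to $\pm\kappa$ without changing the zero set.
The degree is therefore, up to sign, that of the other $K-1$ coordinates on the hyperplane $\kappa=0$.
By Lemma~\ref{lem:F} and induction it is $\pm1$.
\end{proof}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:degree} there is a positive solution with $\theta=1$.
Its filter \eqref{eq:m} satisfies \eqref{eq:orth} and \eqref{eq:type}.
For $|z|=1$ and $x>0$ we have, from \eqref{eq:orth}, \eqref{eq:real} and $N>0$,
\begin{equation*}
|m(z)-1|^2+|m(-z)|^2=2-2\Re m(z)=-2\ep\hep\Phi\le(1-s)^M\Po[(1+t)^{-M}].
\end{equation*}
The right hand side is at most $(1-s)^M$.
By \eqref{eq:odd} it is $1$ minus an odd polynomial of degree less than $2M$, and it vanishes to order $M$ at $x=1$.
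So it equals $2P_M(-x)$, and \eqref{eq:main} follows.
\end{proof}

\section{The scaling function and the wavelet}\label{sec:wavelet}
In this section we prove Corollary~\ref{cor}.
\subsection{Orthonormality}
The left hand side of \eqref{eq:main} equals $2-2\Re m(z)$.
So $\Re m(e^{i\xi})\ge1/2$ for $|\xi|\le\pi/2$.
An orthogonal filter without zeros on this arc defines an orthonormal wavelet basis \cite[\S~6.3]{D92}.
\subsection{Regularity}
We have $P_M\ge1/2$ on $[0,1]$.
Together with \eqref{eq:main} this gives $|m(e^{i\xi})|^2\le2P_M(\cos\xi)$ for all $\xi$.
Let $\varphi_M$ be the Daubechies scaling function of order $M$, whose Fourier transform does not vanish on $[-\pi,\pi]$.
For $|\xi|\le2^J\pi$ we compare the first $J$ factors of the two infinite products and obtain
\begin{equation*}
|\hat\varphi(\xi)|^2\le C_M(1+|\xi|)\,|\hat\varphi_M(\xi)|^2.
\end{equation*}
This proves the claim about the Sobolev exponent.
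\subsection{The limit}
For $|\xi|<\pi$ we have $|\hat\varphi(\xi)-1|\le\sum_{j\ge1}|\sin(\xi/2^j)|^M$, which tends to $0$ as $M\to\infty$.
Since $|\hat\varphi|\le1$ and $\int|\hat\varphi|^2=2\pi$, the function $\hat\varphi$ converges in $L^2$ to the indicator function of $[-\pi,\pi]$.

\section{Calculation of boundary values}\label{sec:boundary}
From now on we fix a semipositive solution with $d\ge2$ and $\theta>0$.

The map $z\mapsto s$ sends the quarter disk $\{|z|<1,\ \Re z>0,\ \Im z<0\}$ conformally onto the upper half plane.
The circular arc goes to $[0,1]$, the real radius to $[1,\infty)$, and the imaginary radius to $(-\infty,0]$.
On the last piece we write $s=-t$ and $x=iy$, where $y=\sqrt t$.
We regard $k$, $l$ and $m$ as functions on the upper half plane.
They are real on $(1,\infty)$.
All powers of $s$, $1-s$ and $s-1$ are principal branches.

On $(0,1)$ we have $k^*=\bar k$ and $l^*=\bar l$.
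So $F=0$ gives $\Phi\le0$ there.
Together with semipositivity we have
\begin{equation}\label{eq:cut}
u\ge0,\quad v\le v_0,\quad-\tfrac12\le\Phi\le0,\quad\Re k=\hep\Phi,\quad\Re l=\lambda\ge u
\qquad\text{on $(0,1)$}.
\end{equation}
On the negative axis $-z=\bar z$ and $\Re r=e$.
So there are real functions $f$ and $b$ of $t$ such that
\begin{equation}\label{eq:axis}
k=\frac{f-e+ib}{2},\qquad l=\frac{f+e-ib}{2},\qquad m=\ep\bar l.
\end{equation}
Namely $f=\Re h$ and $b=\Im h+eD(iy)/i$.
\begin{lem}\label{lem:b}
We have $f\ge0$ and $b\ge-\frac34e$.
\end{lem}
\begin{proof}
On the imaginary radius, $(1-z)/(1+z)$ has non-negative real and imaginary parts.
The Schwarz formula gives
\begin{equation}\label{eq:Schwarz}
h_1=\frac{2\sqrt{1+t}}{\pi}\int_0^1\frac{y\,u(\xi)-i\xi\,v(\xi)}{t+\xi^2}\frac{d\xi}{\sqrt{1-\xi^2}}.
\end{equation}
So $f\ge0$.

For a product $Q=\prod_j(1-\vartheta_js)$ with partial products $Q_{(n)}$ we have the telescoping sums
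\begin{equation*}
\frac{1-Q(s)/Q(-t)}{s+t}=\sum_n\frac{\vartheta_nQ_{(n-1)}(s)}{Q_{(n)}(-t)},\qquad
\frac{1-Q(s)}{s}=\sum_n\vartheta_nQ_{(n-1)}(s).
\end{equation*}
We apply them in \eqref{eq:odd} to $Q=\hep$ and $Q=\ep$, with $1-s$ as the first factor.
Putting $\alpha:=\frac1\pi\int_0^\infty t^{-1/2}e(t)(1+t)^{-1}dt$, we get
\begin{equation*}
xv_0(x)\le\alpha(1-\hep)\quad(0\le x\le1),\qquad
eD(iy)/i\ge\alpha(1-e)/y.
\end{equation*}
Hence by \eqref{eq:cut} and \eqref{eq:Schwarz}
\begin{equation*}
-\Im h\le\frac{2\alpha}{\pi}\int_0^1\frac{\sqrt{1+t}}{t+\xi^2}\,
\frac{1-\hep(\xi^2)}{\sqrt{1-\xi^2}}\,d\xi.
\end{equation*}
Since $1-\hep\le1$, this is at most $\alpha/y$.

We show that it is also at most $3/4$.
Put
\begin{equation*}
a_j:=4^{-j}\binom{2j}{j}=\frac2\pi\int_0^1(1-\xi^2)^{j-1/2}d\xi
=\frac1\pi\int_0^\infty\frac{dt}{\sqrt t\,(1+t)^{j+1}},
\end{equation*}
so that $\sum_{j<K}a_j=2Ka_K=(2K-1)a_{K-1}$.
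We have $\sqrt{1+t}/(t+\xi^2)\le\xi^{-2}$, and $(1-\hep)/s\le\sum_{j<K}(1-s)^j+\theta(1-s)^K$ on $[0,1]$.
So $-\Im h\le\alpha(2K+\theta)a_K$.
Since $\alpha$ is convex in $\theta$,
\begin{equation*}
\alpha\le(1-\theta)a_{K-1}+\theta a_K=\frac{2K-\theta}{2K-1}a_K.
\end{equation*}
Therefore $-\Im h\le(2K-1)a_{K-1}^2$.
This decreases with $K$ and equals $3/4$ for $K=2$.

With $\mu:=\min(3/4,\alpha/y)$ we conclude that $b\ge-\mu+(1-e)\mu\ge-\frac34e$.
\end{proof}
\begin{lem}\label{lem:nu}
The function $\nu:=-\Phi/l$ is holomorphic in the upper half plane.
It extends continuously to $\R\setminus\{1\}$ and is bounded at infinity.
We have $\Re\nu\ge0$ on $(0,1)$, and $\nu=\nu_0(s-1)^{-1/2}+O(1)$ near $s=1$ with $\nu_0\ge0$.
\end{lem}
\begin{proof}
Consider the rational function $l(z)$ on the right half of the unit disk.
By \eqref{eq:cut} and Lemma~\ref{lem:b}, its real part is non-negative on the arc, and positive on the imaginary diameter except perhaps at $z=0$.
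Its only possible pole comes from the term $c(1+z)/(1-z)$, whose real part is non-negative.
So $\Re l>0$ in the interior.
It follows that all zeros of $l$ on the boundary are simple.

At a zero of $l$ with $0<s<1$ we have $\lambda=0$, so $\Phi=0$ by \eqref{eq:cut}, and $\nu$ is regular.
Since $\Phi=O(1/x)$, $\nu$ is also regular at $z=0$.
At $z=1$ it has at most a simple pole in $z$, and $1-z\sim(s-1)^{1/2}$.
The two signs follow from $\Phi\le0$ on $[0,1]$ and $\Re l\ge0$.
\end{proof}
Put $\Psi:=(k^2+l^2)/(2l)$.
It is bounded at infinity because $k=l$ at $z=0$.
Eliminating $k^*$ and $l^*$ from $F=0$ by \eqref{eq:real}, we have
\begin{equation}\label{eq:key}
\lambda=\Psi+(1-s)^\delta m\nu.
\end{equation}
\begin{lem}\label{lem:eta}
On the negative axis put
\begin{equation*}
\eta:=\frac12-\frac{f^2}{(f+e)^2+b^2}.
\end{equation*}
Then $\Psi=e-\eta(f+e+ib)$ and $(1+t)^\delta\Re\nu=\eta e$.
\end{lem}
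\begin{proof}
Since $k+l=f$, we have $\Psi=f^2/(2l)-k$.
This gives the first formula, which we may write as $\Psi=e-2\eta em$.
By \eqref{eq:kl} and \eqref{eq:real}, the real polynomial $C(x):=(m+m^*)/2$ satisfies $C(x)=1+\ep\hep\Phi$ and $C(-x)=\ep\lambda$.
So for $x=iy$ we have
\begin{equation*}
\lambda=e+\hep\bar\Phi=e-(1+t)^\delta m\bar\nu.
\end{equation*}
We compare this with \eqref{eq:key} and divide by $m\ne0$.
\end{proof}

\section{Proof of Proposition~\ref{prop:gamma}}\label{sec:gamma}
In this section we express $\gamma_n$ as an integral over the real line and estimate it.
Fix $1\le n\le d$, and put
\begin{equation*}
q:=\omega/\omega_n,\qquad U:=s^{-1/4}q,\qquad T:=U/\ep,\qquad
g(t):=\frac{(1+t)^{1/2-\delta_-}}{\omega_n(-t)}.
\end{equation*}
The function $g$ is decreasing and $g(t)\le(1+t)^{-1/2}$.
On the negative axis we have $T=(1-i)R$, where
\begin{equation*}
R(t):=\frac{t^{-1/4}q(-t)e(t)}{\sqrt2}=\frac{t^{-1/4}g(t)}{\sqrt{2(1+t)}}.
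\end{equation*}
\subsection{The contour integral}
By \eqref{eq:key} and $m=1+\ep k$ we have
\begin{equation}\label{eq:H}
H:=\bigl((1-s)^{-\delta}\Psi+\nu\bigr)T=\frac{s^{-1/4}p}{\omega_n}-U\Phi-k\nu U.
\end{equation}
The first expression shows that $H=O(|s|^{-5/4})$ at infinity.
In the second one, $\Phi$ and $k\nu$ are bounded.
The term $s^{-1/4}p/\omega_n$ is real on the positive axis, and by \eqref{eq:gamma} its residues there add up to $-\gamma_n$.
We apply Cauchy's theorem in the upper half plane, with small semicircles around the poles, and take imaginary parts.
Only the residues contribute on the semicircles, and so
\begin{equation*}
\pi\gamma_n=-\int_{-\infty}^1\Im H\,ds.
\end{equation*}

Lemma~\ref{lem:eta} says nothing about $\Im\nu$, so we remove it by a second integral.
Define $w\ge0$ by $w(-t):=R(t)$ for $t>0$ and $w:=-U\Re k$ on $(0,1)$.
Put
\begin{equation}\label{eq:W}
W(s):=\frac{i}{\pi\sqrt{1-s}}\int_{-\infty}^1\frac{w(\sigma)\sqrt{1-\sigma}}{s-\sigma}\,d\sigma.
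\end{equation}
Then $\Re W=w$ on $(-\infty,1)$, and $W$ is real on $(1,\infty)$.
It is $O(|s|^{-1/4})$ at $0$ and $O(|s|^{-5/4})$ at infinity.
Near $s=1$ we have $W=-W_0(s-1)^{-1/2}+O(1)$ with $W_0>0$.
So Lemma~\ref{lem:nu} and Cauchy's theorem give
\begin{equation*}
\int_{-\infty}^1\Im(\nu W)\,ds=-\pi\nu_0W_0\le0.
\end{equation*}
Therefore we have
\begin{equation}\label{eq:lower}
\pi\gamma_n\ge\int_{-\infty}^1\Im(\nu W-H)\,ds.
\end{equation}
\subsection{The interval $(0,1)$}
Here $W+kU=i\Lambda$ with $\Lambda$ real, by the choice of $w$.
By \eqref{eq:H} the integrand in \eqref{eq:lower} is $\Lambda\Re\nu$.
We show that $\Lambda\ge0$.

The function $s^{-1/4}k/\sqrt{1-s}$ is $O(|s|^{-3/4})$ at infinity and is purely imaginary on $(1,\infty)$.
Its imaginary part on $\R$ is the Hilbert transform of its real part.
So for $0<s<1$
\begin{equation*}
\Im(s^{-1/4}k)=\pv\int_{-\infty}^1\Re(\sigma^{-1/4}k)\,L(s,\sigma)\,d\sigma,\qquad
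L(s,\sigma):=\frac{1}{\pi(s-\sigma)}\sqrt{\frac{1-s}{1-\sigma}}.
\end{equation*}
The kernel that gives $\Im W$ in \eqref{eq:W} exceeds $L$ by $1/\bigl(\pi\sqrt{(1-s)(1-\sigma)}\bigr)$.
Since $w\ge0$, we get
\begin{equation*}
\Lambda(s)\ge\int_{-\infty}^1\Bigl(w(\sigma)+q(s)\Re\bigl(\sigma^{-1/4}k(\sigma)\bigr)\Bigr)L(s,\sigma)\,d\sigma.
\end{equation*}
For $0<\sigma<1$ the bracket is $\sigma^{-1/4}|\Re k|\,(q(\sigma)-q(s))$.
Since $q$ is non-increasing on $[0,1]$, its product with $L$ is non-negative.
For $\sigma=-t$ we have $L>0$, and the bracket is
\begin{equation*}
\frac{t^{-1/4}}{\sqrt2}\Bigl(q(-t)e+q(s)\frac{f-e+b}{2}\Bigr).
\end{equation*}
This is non-negative by Lemma~\ref{lem:b}, because $q(-t)\ge1\ge q(s)\ge0$.
So the interval $(0,1)$ makes a non-negative contribution to \eqref{eq:lower}.
\subsection{The negative axis}
Write $W=R+iY$, so that $W-T=i(R+Y)$.
By Lemma~\ref{lem:eta} the integrand in \eqref{eq:lower} is $(1+t)^{-\delta}\Xi$, where
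\begin{equation*}
\Xi:=R\bigl(e+\eta(b-f)\bigr)+\eta eY.
\end{equation*}
From \eqref{eq:W} we have
\begin{equation}\label{eq:Y}
-\pi\sqrt{1+t}\,Y(t)=\pv\int_0^\infty\frac{\tau^{-1/4}g(\tau)}{\sqrt2\,(t-\tau)}\,d\tau
+\int_0^1\frac{w(\sigma)\sqrt{1-\sigma}}{t+\sigma}\,d\sigma.
\end{equation}
We will use
\begin{equation}\label{eq:Mellin}
\pv\int_0^\infty\frac{\tau^{-1/4}}{t-\tau}\,d\tau=-\pi t^{-1/4},\qquad
\int_0^\infty\frac{\tau^{-1/4}}{t+\tau}\,d\tau=\pi\sqrt2\,t^{-1/4}.
\end{equation}
Since $g$ decreases, replacing $g(\tau)$ by $g(t)$ lowers the first integral in \eqref{eq:Y}.
Hence $Y\le R$.
On the other hand \eqref{eq:cut} gives
\begin{equation*}
w(\sigma)\sqrt{1-\sigma}\le\tfrac12\sigma^{-1/4}\omega_n(\sigma)\sqrt{1-\sigma}
\le\tfrac12\sigma^{-1/4}g(\sigma)\qquad(0<\sigma<1).
\end{equation*}
So from \eqref{eq:Y} and \eqref{eq:Mellin} we have $Y\ge-Z$, where
\begin{gather*}
Z(t):=\frac{1}{\pi\sqrt{2(1+t)}}\int_0^\infty\tau^{-1/4}\bigl(g(\tau)-g(t)\bigr)\Ke(t,\tau)\,d\tau,\\
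\Ke(t,\tau):=\frac{1}{t-\tau}+\frac{1}{\sqrt2\,(t+\tau)}.
\end{gather*}
The integrand is non-negative because $\Ke$ has the sign of $t-\tau$.
\begin{lem}\label{lem:point}
We have $\Xi\ge0.45\,eR-\frac12eZ$.
\end{lem}
\begin{proof}
Suppose that $\eta\le0$.
Then $4f^2\ge2(f+e)^2+2b^2\ge(f+e+b)^2$, and so $b-f+e\le0$.
Since $Y\le R$, we have $\Xi\ge R\bigl(e+\eta(b-f+e)\bigr)\ge eR$.

Suppose that $\eta>0$.
Then $\eta eY\ge-eZ/2$, and it suffices to prove $\eta(f-b)\le0.55\,e$.
By homogeneity we may take $e=1$, and we may assume that $\Delta:=f-b>0$.
If $b\ge0$, then $\Delta\le f\le f+b$, and
\begin{equation*}
\eta\Delta=\frac{\Delta\bigl(2f+1-\Delta(f+b)\bigr)}{2\bigl((f+1)^2+b^2\bigr)}
\le\frac{\Delta+f\Delta(2-\Delta)}{2(f+1)^2}\le\frac{f}{(f+1)^2}\le\frac14.
\end{equation*}
If $-3/4\le b\le0$, both $\eta$ and $\Delta$ are largest at $b=-3/4$.
There the claim reads
\begin{equation*}
f^3-0.15f^2-0.8625f+0.546875\ge0,
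\end{equation*}
and the left hand side equals $(f-0.6)^2(f+1.05)+0.0375f+0.168875$.
\end{proof}
The next lemma involves only explicit functions.
Its proof is in Section~\ref{sec:Z}.
\begin{lem}\label{lem:Z}
We have
\begin{equation*}
\int_0^\infty(1+t)^{-\delta}eZ\,dt\le\Bigl(\frac4\pi+1-\sqrt2\Bigr)\int_0^\infty(1+t)^{-\delta}eR\,dt.
\end{equation*}
\end{lem}
Since $4/\pi+1-\sqrt2<0.86$, we finally have
\begin{equation*}
\pi\gamma_n\ge(0.45-0.43)\int_0^\infty(1+t)^{-\delta}eR\,dt>0,
\end{equation*}
which proves Proposition~\ref{prop:gamma}.

\section{Proof of Proposition~\ref{prop:c}}\label{sec:c}
Here $\delta=-1$ and $K=d+1\ge3$.
Assume that $c=0$.
By \eqref{eq:F} we have
\begin{equation*}
\nu_1:=\frac{\nu}{1-s}=\frac{kk^*+ll^*}{2l}.
\end{equation*}
This is bounded near $z=1$, because $k(1)=0$ and $l$ is regular there with at most a simple zero.
It is $O(1/s)$ at infinity.
On $(0,1)$ we have $\Re\nu_1\ge\frac12\Re l\ge\frac12u$, and on the negative axis $\Re\nu_1=\eta e$.
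We apply Cauchy's theorem to $\nu_1/\sqrt{1-s}$ and take real parts to get
\begin{equation}\label{eq:mass}
0\ge\int_0^1\frac{\xi\,u(\xi)}{\sqrt{1-\xi^2}}\,d\xi+\int_0^\infty\frac{\eta e}{\sqrt{1+t}}\,dt.
\end{equation}
We show that the right hand side is positive.

Put $t_1:=3/K$, $\xi_1:=\sqrt{t_1}/\pi$ and $G_0:=e/\sqrt{1+t}$.
We have
\begin{equation*}
\eta e\ge\frac e2-\frac{ef^2}{(f+e)^2}\ge\frac e2-\min\Bigl(e,\frac f4\Bigr).
\end{equation*}
From \eqref{eq:Schwarz} and $y/(t+\xi^2)\le t^{-1/2}$ we have
\begin{equation*}
\int_0^{t_1}\frac{f}{4\sqrt{1+t}}\,dt\le\xi_1\int_0^1\frac{u(\xi)}{\sqrt{1-\xi^2}}\,d\xi.
\end{equation*}
So the right hand side of \eqref{eq:mass} is at least
\begin{equation}\label{eq:three}
\frac12\int_0^\infty G_0\,dt-\int_{t_1}^\infty G_0\,dt
-\int_0^{\xi_1}\frac{(\xi_1-\xi)\,u(\xi)}{\sqrt{1-\xi^2}}\,d\xi.
\end{equation}
The function $G_0$ is $(1+t)^{1/2-K}$ times a decreasing function.
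So the proportion of its integral that lies beyond $t_1$ is at most
\begin{equation*}
(1+3/K)^{3/2-K}\le2^{-3/2}<0.36,
\end{equation*}
where we use $1+3/K\ge2^{3/K}$.
Also $\int_0^\infty G_0\,dt\ge1/K$.
Hence the first two terms of \eqref{eq:three} add up to at least $0.14/K$.

On the unit circle $1+\ep u=\Re\bigl(m(z)+m(-z)\bigr)\le\sqrt2$ by \eqref{eq:orth}.
Since $\xi_1^2<0.304/K$, for $0\le\xi\le\xi_1$ we have
\begin{equation*}
\ep(\xi^2)\sqrt{1-\xi^2}\ge1-(K+1)\xi_1^2>0.59.
\end{equation*}
So the last integral in \eqref{eq:three} is at most $(\sqrt2-1)\xi_1^2/(2\cdot0.59)<0.11/K$.
Thus \eqref{eq:three} is positive, which contradicts \eqref{eq:mass}.

\section{Proof of Lemma~\ref{lem:Z}}\label{sec:Z}
Put $G:=(1+t)^{-\delta-1/2}e$.
We write $G$ and $g$ as Laplace transforms of probability densities $\rho$ and $\rho_n$ on $(0,\infty)$.
Let $\chi_a(X):=X^{a-1}\exp(-X)/\Gamma(a)$, whose transform is $(1+t)^{-a}$.
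Let $\zeta(X):=\theta^{-1}\exp(-X/\theta)$, whose transform is $(1+\theta t)^{-1}$.
With $a:=d-\frac12+\delta_+\ge\frac32$ we have
\begin{equation*}
\rho=\chi_a*\zeta,\qquad
\rho_n=\chi_{n-1/2+\delta_-}\quad(n<d),\qquad
\rho_d=\chi_{d-3/2+\delta_-}*\zeta.
\end{equation*}
We use three standard facts about a log-concave density $\chi$; see \cite{Ka}.
Its convolution with a log-concave density is log-concave.
Convolution with $\chi$ preserves the property that the ratio of two densities is non-increasing.
For any density $\zeta'$ on $(0,\infty)$ the ratio $\chi/(\chi*\zeta')$ is non-increasing.

The densities $\chi_a$ and $\zeta$ are log-concave, and $\chi_{a'}/\chi_a$ is non-increasing for $a'\le a$.
It follows that $\rho$ is log-concave and that $\rho_n/\rho$ is non-increasing for every $n$.

We insert $G(t)=\int\exp(-Xt)\rho(X)\,dX$ and $g(t)=\int\exp(-X't)\rho_n(X')\,dX'$ in the two integrals of the lemma.
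All integrands are non-negative.
We put $X=S(1-\beta)$ and $X'=S\beta$, and in the integral with $Z$ we substitute $t=\sigma\tau$.
Then the two integrals are $\Gamma(3/4)/\sqrt2$ times
\begin{equation*}
\int_0^\infty S^{1/4}\int_0^1J(\beta)\,\rho\bigl(S(1-\beta)\bigr)\rho_n(S\beta)\,d\beta\,dS
\end{equation*}
and the same expression with $1$ in place of $J$, where
\begin{equation*}
J(\beta):=\frac1\pi\int_0^\infty\Bigl(\bigl((1-\beta)\sigma+\beta\bigr)^{-3/4}-\sigma^{-3/4}\Bigr)\Ke(\sigma,1)\,d\sigma.
\end{equation*}
Since $\pv\int_0^\infty\sigma^{-3/4}\Ke(\sigma,1)\,d\sigma=0$, we have $J=J_1+J_2$ with
\begin{align*}
J_1(\beta)&=\frac1\pi\pv\int_\beta^\infty\frac{\tau^{-3/4}}{\tau-1}\,d\tau
=-1+\frac1\pi\int_0^\beta\frac{\tau^{-3/4}}{1-\tau}\,d\tau,\\
J_2(\beta)&=\frac{1}{\pi\sqrt2}\int_0^\infty\frac{\bigl((1-\beta)\sigma+\beta\bigr)^{-3/4}}{\sigma+1}\,d\sigma
=\frac{1}{\pi\sqrt2}\int_\beta^\infty\frac{\tau^{-3/4}}{\tau+1-2\beta}\,d\tau.
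\end{align*}
The last expression gives $J_2'\ge-J_1'/\sqrt2$, so $J$ is increasing.
The first expression for $J_2$ shows that it is convex, and
\begin{equation*}
J_1'(\beta)-J_1'(1-\beta)=\frac{\beta^{1/4}-(1-\beta)^{1/4}}{\pi\beta(1-\beta)}.
\end{equation*}
So $J(\beta)+J(1-\beta)$ is increasing on $[1/2,1)$.

Fix $S$.
The weight $\rho(S(1-\beta))\rho_n(S\beta)$ is the product of
$\Omega(\beta):=\rho(S(1-\beta))\rho(S\beta)$ and a non-increasing function.
By Chebyshev's integral inequality, the mean of $J$ for this weight is at most its mean for $\Omega$.
The weight $\Omega$ is log-concave and symmetric about $1/2$, so it is non-increasing on $[1/2,1)$.
We apply Chebyshev's inequality again, to $J(\beta)+J(1-\beta)$ on this interval, and find that the mean is at most $\int_0^1J\,d\beta$.

Finally we have $\int_0^1J_1\,d\beta=4/\pi-1$ and
\begin{equation*}
\int_0^1J_2\,d\beta=\frac{4}{\pi\sqrt2}\int_0^\infty\frac{\sigma^{1/4}-1}{\sigma^2-1}\,d\sigma
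=\sqrt2\tan\frac\pi8=2-\sqrt2.
\end{equation*}
Their sum is $4/\pi+1-\sqrt2$, and the lemma follows.

\end{document}
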